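# The generic backward Ricci flow on Lie groups of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Saloff-Coste, partly with Guckenheimer, proved that a generic left-invariant Ricci flow on a non-abelian unimodular three-dimensional Lie group originates at a sub-Riemannian geometry. We determine the generic backward behavior on every Lie group. Apart from two families of constant curvature, an open set of metrics of full measure reaches a backward singularity modelled on $\mathrm{Nil}^3\times\mathbb R^{n-3}$. We parametrize these flows bijectively by explicit asymptotic data. The rescaled distances generically converge to a sub-Riemannian distance, always of rank two, if and only if the Lie algebra is generated by two elements. This includes all semisimple groups.

## 1. Introduction

Let $G$ be a connected Lie group of dimension $n\ge3$ with Lie algebra $\mathfrak g$. On the space $\mathcal M$ of left-invariant metrics, the Ricci flow $\partial_tg=-2\mathrm{Rc}(g)$ is an ODE and can be run backward.

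### Previous results

- Cao and Saloff-Coste [CS] treated the non-abelian unimodular groups of dimension three. For a generic metric the backward flow ends in finite time, and the rescaled distances converge to a sub-Riemannian distance. Their proof goes case by case, and they considered a uniform argument unlikely.
- Cao, Guckenheimer and Saloff-Coste [CGS] completed the case of $SL(2,\mathbb R)$, where the exceptional metrics form a hypersurface. They also determined which limits occur there.
- Bell [Bel] treated four-dimensional unimodular geometries, for families of metrics that stay diagonal in a fixed frame. The exponents in (1) below appear in many of his cases.
- In all dimensions, Lafuente [Laf] proved that the scalar curvature tends to $-\infty$ at a finite backward singular time.

To my knowledge, the generic backward behavior on general Lie groups was not known in any dimension $n\ge4$.

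### New results

Call $\mathfrak g$ *special* if it is abelian or isomorphic to $\mathbb R\ltimes_{\mathrm{Id}}\mathbb R^{n-1}$. In these cases every left-invariant metric has constant curvature [Mi], and the flow only rescales it. **We assume throughout that $\mathfrak g$ is not special.**

An *asymptotic datum* $\alpha=(D,W,q,q')$ consists of

- subspaces $D\subset W\subset\mathfrak g$ with $\dim D=2$, $\dim W=n-1$ and $[D,D]\not\subset W$;
- inner products $q$ on $D$ and $q'$ on $W/D$.

The data form a real-analytic manifold $\mathcal A$ of dimension
$$(3n-7)+3+\tfrac12(n-3)(n-2)=\dim\mathcal M-1 .$$
A basis $f=(f_1,\dots,f_n)$ is *adapted* to $\alpha$ if $f_1,f_2$ is an orthonormal basis of $D$, the vectors $f_3,\dots,f_{n-1}\in W$ project to an orthonormal basis of $W/D$, and $f_n\equiv[f_1,f_2]$ mod $W$. With $(f^i)$ the dual basis, put
$$\hat g_f(t)=(3t)^{1/3}\big((f^1)^2+(f^2)^2\big)+\sum_{i=3}^{n-1}(f^i)^2+(3t)^{-1/3}(f^n)^2. \tag{1}$$
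The notation $g=(1+O(\epsilon))\hat g$ means $|g-\hat g|_{\hat g}=O(\epsilon)$, and similarly for $o(1)$.

**Theorem 1.**

**(a)** For each $\alpha\in\mathcal A$ there is exactly one maximal left-invariant Ricci flow $g_\alpha(t)$, $0<t<T_\alpha$, such that $g_\alpha(t)=(1+o(1))\hat g_f(t)$ as $t\to0$ for one, and hence every, adapted basis $f$. The error is $O(t^{1/6})$. The rescaled cometric $(3t)^{1/3}g_\alpha(t)^{-1}$ extends to $t=0$ as an analytic function of $t^{1/3}$, with value $f_1\otimes f_1+f_2\otimes f_2$.

**(b)** The map $(\alpha,t)\mapsto g_\alpha(t)$ is real-analytic, and it is a homeomorphism onto an open set $\mathcal U\subset\mathcal M$.

**(c)** The set $\mathcal U$ is dense and has full measure. In fact there is $\varepsilon_n>0$, depending only on $n$, such that $\mathcal M\setminus\mathcal U$ has Hausdorff dimension at most $\dim\mathcal M-\varepsilon_n$.

**(d)** As $t\to0$, we have $t\cdot\mathrm{scal}(g_\alpha(t))\to-1/6$, and $(G,t^{-1}g_\alpha(t),e)$ converges in the smooth pointed sense to $\mathrm{Nil}^3\times\mathbb R^{n-3}$.

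Let $M=\Gamma\backslash G$, where $\Gamma$ is a discrete, possibly trivial, subgroup. Write $d_{D,q}:M\times M\to[0,\infty]$ for the infimum of the $q$-lengths of curves tangent to the left-invariant distribution $D$.

**Theorem 2.** Let $d_t$ be the distance of $g_\alpha(t)$ on $M$. Then $(3t)^{-1/6}d_t\to d_{D,q}$ pointwise as $t\to0$. Moreover:

**(a)** Suppose $\mathfrak g$ is generated by two elements. Then the metrics in $\mathcal U$ whose plane $D$ generates $\mathfrak g$ form an open set of full measure in $\mathcal M$. For them, $d_{D,q}$ is a finite sub-Riemannian distance of rank two, and the convergence is uniform on compact sets. Every left-invariant bracket-generating sub-Riemannian structure of rank two occurs as such a limit.

**(b)** Suppose $\mathfrak g$ is not generated by two elements. Then for no $\alpha\in\mathcal A$ and no function $c(t)>0$ does $c(t)d_t$ converge pointwise to a finite distance function on $M$.

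**Consequences.**

1. Real semisimple Lie algebras are generated by two elements [K], so Theorem 2(a) applies to every semisimple group. Theorem 2(b) applies, for example, to the Heisenberg groups of dimension at least five.
2. In Theorem 2(a), the tangent cone of the limit is the Carnot group associated with the filtration generated by $D$ (Mitchell's theorem, see [Mo]). It is the Heisenberg group for $n=3$ and the Engel group for $n=4$.
3. Volume normalization multiplies $g_\alpha$ by a factor $\sim ct^{-1/(3n)}$, so the normalized backward time is also finite. In that time the three exponents are $\frac{n-1}{3n-1}$, $\frac{-1}{3n-1}$ and $-\frac{n+1}{3n-1}$. For $n=3$ we recover the exponents $\frac14,-\frac12$ and the main theorem of [CS].
4. For $n=3$, a datum is just a left-invariant contact sub-Riemannian structure. So the limit determines the flow $g_\alpha$ uniquely.
5. The left-invariant metrics with ancient Ricci flow lie in a closed null set.

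We do not describe the exceptional trajectories or find the best $\varepsilon_n$. On those points [CS, CGS] say more for their groups.

**Method.** The main step is Theorem 1(c). We show that a trajectory which avoids the Heisenberg attractor expands the volume of $\mathcal M$ faster than the symmetric space $\mathcal M$ has room for. This uses no classification and no diagonal frame.

The framework is Lauret's bracket flow [L2], with the mean curvature term removed as in Böhm–Lafuente [BL]. The extremal role of the Heisenberg bracket for the moment map is due to Lauret [L1]. Section 5 uses the classical ODE methods of Levinson and Briot–Bouquet, with proofs included.

## 2. The bracket flow

Let $V=\Lambda^2(\mathbb R^n)^*\otimes\mathbb R^n$. Write $\mu_{ij}^k=\langle\mu(e_i,e_j),e_k\rangle$ and $|\mu|^2=\sum_{i<j,\,k}(\mu_{ij}^k)^2$. Let $\Sigma$ be the unit sphere of $V$, and put $\bar\mu=\mu/|\mu|$. Matrices carry the Hilbert–Schmidt inner product, and $\operatorname{sym}A=\frac12(A+A^T)$.

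The group $GL_n$ acts by $h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot)$, with derivative
$$\pi(A)\mu=A\mu-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).$$
For diagonal $A$, the operator $\pi(A)$ multiplies $\mu_{ij}^k$ by $A_{kk}-A_{ii}-A_{jj}$.

For $\mu\in V$ put $\mathrm{ad}_v=\mu(v,\cdot)$. Define a vector $H$ and symmetric matrices $B,P,N$ by
$$\langle H,v\rangle=\operatorname{tr}\mathrm{ad}_v,\qquad \langle Bv,v\rangle=\operatorname{tr}(\mathrm{ad}_v^2),$$
$$\langle Pv,v\rangle=\sum_{i<j}\langle\mu(e_i,e_j),v\rangle^2,\qquad \langle Nv,v\rangle=2|\operatorname{sym}\mathrm{ad}_v|^2=|\mathrm{ad}_v|^2+\langle Bv,v\rangle .$$
Set $r=P-N$ and $m=r+B$. All of these depend $O(n)$-equivariantly on $\mu$, and
$$\operatorname{tr}P=|\mu|^2,\qquad \operatorname{tr}N=2|\mu|^2+\operatorname{tr}B,\qquad \langle m,A\rangle=\langle\pi(A)\mu,\mu\rangle\quad(A=A^T). \tag{2}$$
The last identity follows by diagonalizing $A$. If $\mu$ is a Lie bracket, the Ricci operator of the standard inner product is [Bes, 7.38]
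$$\mathrm{Ric}=\tfrac12r-\operatorname{sym}\mathrm{ad}_H. \tag{3}$$

Identify $\mathfrak g$ with $(\mathbb R^n,\mu_0)$, and $\mathcal M$ with the positive definite matrices. If $g=h^Th$, then $\mu=h\cdot\mu_0$ lists the structure constants in a $g$-orthonormal basis. We call $\mu$ the *bracket of $g$*. It is defined up to $O(n)$.

Give $\mathcal M$ the symmetric space metric in which the tangent vector $2h^TAh$ has length $|A|$ for symmetric $A$. Its geodesics are $\sigma\mapsto h^Te^{2\sigma A}h$. The vector field
$$X(g)=2h^Tr(\bar\mu)h$$
is well defined and bounded, so it has a complete flow $\varphi_s$. This flow lifts to $h'=r(\bar\mu)h$. Along it,
$$\bar\mu'=F(\bar\mu):=\pi(r)\bar\mu-\langle m,r\rangle\bar\mu,\qquad(\log|\mu|)'=\langle m,r\rangle, \tag{4}$$
with $m,r$ evaluated at $\bar\mu$. We regard $F$ as a vector field on all of $\Sigma$.

The Ricci flow is recovered as follows. Given $\mu(s)=h(s)\cdot\mu_0$, solve the linear equation
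$$\tilde h'=(r-2\,\mathrm{ad}_H)(\bar\mu(s))\,\tilde h,\qquad\tilde h(0)=h(0). \tag{5}$$
Since $\mathrm{ad}_H$ is a derivation, $\mu(s)$ and $\tilde h(s)\cdot\mu_0$ solve the same linear equation $v'=\pi(\tilde h'\tilde h^{-1})v$. Hence they coincide. By (3), $g=\tilde h^T\tilde h$ satisfies $g'=4|\mu|^{-2}\mathrm{Rc}(g)$. So $g$ is the Ricci flow in the time $t$ given by
$$dt/ds=-2|\mu|^{-2}. \tag{6}$$

## 3. The attractor

Let $\mu_*$ be the bracket whose only nonzero component is $\mu_{12}^n=1$. It is the Lie algebra of $\mathrm{Nil}^3\times\mathbb R^{n-3}$. Put
$$\mathcal H=O(n)\cdot\mu_*,\qquad\beta=\operatorname{diag}(-1,-1,0,\dots,0,1).$$
At $\mu_*$ we have $H=0$, $B=0$ and $r=m=\beta$. The operator $\pi(\beta)$ has integer eigenvalues. The largest is $3$, with eigenspace $\mathbb R\mu_*$. In particular $F$ vanishes on $\mathcal H$.

**Lemma 3.** The set $\mathcal B\subset\Sigma$ of points whose $F$-trajectory approaches $\mathcal H$ as $s\to\infty$ is open. Each such trajectory converges to a point of $\mathcal H$ at rate $O(e^{-s/2})$.

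*Proof.* The orbit $GL_n\cdot\mu_*$ consists of the nonzero tensors $\xi\otimes z$, where $\xi$ is a decomposable 2-form and $z\in\ker\xi$. It therefore equals $\mathbb R_{>0}\mathcal H$, and
$$T:=\pi(\mathfrak{gl}_n)\mu_*=\mathbb R\mu_*\oplus T_{\mu_*}\mathcal H .$$
Differentiating $F$ gives $dF_{\mu_*}(v)\equiv(\pi(\beta)-3)v$ mod $T$. Hence $\langle dF_{\mu_*}v,v\rangle\le-|v|^2$ for $v\perp T$.

Let $\nu\in\Sigma$ lie at small Euclidean distance $\delta$ from $\mathcal H$. By equivariance we may assume that its nearest point is $\mu_*$. Then $\nu=\mu_*+v+O(\delta^2)$ with $v\perp T$, and along the flow
$$\tfrac12(\delta^2)'=\langle F(\nu),\nu-\mu_*\rangle\le-\delta^2+O(\delta^3)\le-\tfrac12\delta^2 .$$
So $\mathcal B$ contains a neighborhood of $\mathcal H$ and is therefore open. Also $\delta=O(e^{-s/2})$. Since $|F|\le C\delta$, integration gives the convergence. ∎

From now on, **$\mathcal U$ denotes the set of metrics whose normalized bracket lies in $\mathcal B$.** It is open, and by Section 2 it is invariant under the Ricci flow in both directions. Section 4 proves Theorem 1(c) for this set. Section 5 identifies it with the image in Theorem 1(b).

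## 4. Almost every trajectory reaches the attractor

### 4.1 The rate of volume expansion

**Lemma 4.** The measure $\omega=|\mu|^2\,\mathrm{vol}$ on $\mathcal M$ satisfies $\mathcal L_X\omega=\Theta(\bar\mu)\,\omega$, where on $\Sigma$
$$\Theta=3n+1+(n-1)\operatorname{tr}B-2|H|^2=4+(n-1)\operatorname{tr}(P+N)-2|H|^2 .$$

*Proof.* Consider the function $E=|\mu|^2+\operatorname{tr}B(\mu)$ on $\mathcal M$. Along the geodesic with direction $A$, the bracket is $e^{\sigma\pi(A)}\mu$, and $B$ becomes $e^{-\sigma A}Be^{-\sigma A}$. Thus
$$dE(A)=2\langle r(\mu),A\rangle,\qquad\operatorname{Hess}E(A,A)=4|\pi(A)\mu|^2+4\operatorname{tr}(A^2B).$$
In particular $|\mu|^2X=\frac12\nabla E$.

Let $(A_a)$ be an orthonormal basis of the symmetric matrices. Then
$$\sum_a(A_a)_{ij}(A_a)_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad\sum_aA_a^2=\tfrac{n+1}2I .$$
Write $\pi(A)=A^{(3)}-A^{(1)}-A^{(2)}$, where $A^{(p)}$ acts on the $p$-th index of $\mu_{ij}^k$. Let $(\cdot,\cdot)$ be the inner product that sums over all $i,j,k$, so that $(\mu,\mu)=2|\mu|^2$. Contracting indices gives
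$$\sum_a\big(A_a^{(p)}\mu,A_a^{(p')}\mu\big)=\begin{cases}(n+1)|\mu|^2,&p=p',\\-|\mu|^2,&(p,p')=(1,2),\\ \frac12(\operatorname{tr}B+|H|^2),&(p,p')=(1,3),(2,3).\end{cases}$$
Therefore $2\sum_a|\pi(A_a)\mu|^2=(3n+1)|\mu|^2-2\operatorname{tr}B-2|H|^2$, and
$$\operatorname{div}(|\mu|^2X)=\tfrac12\Delta E=(3n+1)|\mu|^2+(n-1)\operatorname{tr}B-2|H|^2 .$$
This gives the first formula. The second follows from (2). ∎

### 4.2 Two sharp inequalities

For a symmetric matrix $A$ with eigenvalues $\lambda_1(A)\le\dots\le\lambda_n(A)$, put
$$\rho(A)=\sum_{i<j}(\lambda_j-\lambda_i)=\sum_j(2j-n-1)\lambda_j .$$
For an endomorphism $A$ of $e_1^\perp$, let $\mu_A$ be the Lie bracket for which $e_1^\perp$ is an abelian ideal and $\mu_A(e_1,v)=Av$. Let $\mathcal Y\subset\Sigma$ be the $O(n)$-orbit of $\mu_A$ for $A=I/\sqrt{n-1}$.

**Lemma 5.** The following hold at every $\mu\in\Sigma$.

1. $\rho(r)-2\lambda_1(r)\le\Theta$, with equality only on $\mathcal Y$.
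2. If $B=0$ and $H=0$, then $\rho(r)+2\langle m,r\rangle\le\Theta$, with equality only on $\mathcal H$.

*Proof.* Rotate so that $r$ is diagonal with nondecreasing entries.

(1) Since $r=P-N$, the second formula for $\Theta$ gives
$$\Theta-\rho(r)=4-2|H|^2+2\sum_j\big[(n-j)P_{jj}+(j-1)N_{jj}\big].$$
Put $w_j=\sum_i(\mu_{ij}^j)^2$. Clearly $P_{jj}\ge w_j$. The $(i,j)$ and $(j,i)$ entries of $\operatorname{sym}\mathrm{ad}_{e_j}$ both equal $-\frac12\mu_{ij}^j$, so also $N_{jj}\ge w_j$. By Cauchy–Schwarz,
$$|H|^2=\sum_i\Big(\sum_{j\ne i}\mu_{ij}^j\Big)^2\le(n-1)\sum_jw_j .$$
Hence $\Theta-\rho(r)\ge4$. On the other hand,
$$-\lambda_1(r)\le N_{11}\le2|\mathrm{ad}_{e_1}|^2\le2 .$$
This proves the inequality.

Suppose equality holds. Then $\mathrm{ad}_{e_1}$ is symmetric and has norm one, so $\mu=\mu_A$ with $A$ symmetric. The equalities $P_{jj}=w_j$ for $j<n$ force $A$ to be diagonal. Equality in Cauchy–Schwarz forces it to be scalar.

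(2) Here $\Theta=3n+1$ and $r=m$. By (2), the diagonal of $m$ is the convex combination
$$\sum_{i<j,\,k}(\mu_{ij}^k)^2\,(e_k-e_i-e_j).$$
Hence $|m|^2\le3$, and
$$\rho(m)=\sum_{i<j,\,k}(\mu_{ij}^k)^2\big(2(k-i-j)+n+1\big)\le3n-5 .$$
Equality in the last step requires $\mu=\pm\mu_*$. Adding the two bounds proves (2). ∎

**Lemma 6.** There is an open neighborhood $\mathcal N'$ of $\mathcal Y$ in $\Sigma$ in which every Lie bracket is non-unimodular and has an abelian ideal of codimension one.

*Proof.* For a Lie bracket near $\mathcal Y$ we have $H\ne0$, and $\mathfrak u=H^\perp$ is an ideal. The derivation $A=\mathrm{ad}_{H/|H|}|_{\mathfrak u}$ is close to $I/\sqrt{n-1}$. Since $\pi(I)=-\mathrm{Id}$, the operator $\pi(A)$ is invertible on $\Lambda^2\mathfrak u^*\otimes\mathfrak u$. It annihilates the bracket of $\mathfrak u$, so $\mathfrak u$ is abelian. ∎

### 4.3 The volume argument

Fix an $O(n)$-invariant open neighborhood $\mathcal N$ of $\mathcal H$ whose closure lies in $\mathcal B$. By Lemma 5 and compactness, there are $\epsilon,\eta>0$, depending only on $n$, such that on $\Sigma\setminus(\mathcal N\cup\mathcal N')$
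$$\rho(r)-2\lambda_1(r)\le\Theta-\epsilon, \tag{7}$$
$$\rho(r)+2\langle m,r\rangle\le\Theta-\epsilon\quad\text{wherever }|B|+|H|\le\eta. \tag{8}$$

**Proposition 7.** Suppose that $\mathfrak g$ is unimodular or has no abelian ideal of codimension one. For a compact set $\mathcal K\subset\mathcal M$, let $\mathcal K_s$ be the set of $g\in\mathcal K$ such that the normalized bracket of $\varphi_\sigma(g)$ lies outside $\mathcal N$ for all $\sigma\in[0,s]$. Then
$$\mathrm{vol}(\mathcal K_s)\le C(1+s)^ne^{-\epsilon s},$$
with $C$ independent of $s$.

*Proof.* By Lemma 6, no normalized bracket of $\mathfrak g$ lies in $\mathcal N'$.

Let $e^{2a_1}\le\dots\le e^{2a_n}$ be the eigenvalues of $g=h^Th$, and put $R(g)=\sum_{i<j}(a_j-a_i)$. We first show that along $h'=rh$, for almost every $s$,
$$-a_1'\le-\lambda_1(r),\qquad R'\le\rho(r). \tag{9}$$
For a unit vector $\xi\in\Lambda^k\mathbb R^n$, the derivative of $\log|(\Lambda^kh)\xi|$ lies between the sum of the $k$ smallest and the sum of the $k$ largest eigenvalues of $r$. After integration, the same bounds hold for the minimum and the maximum over $\xi$. These are $a_1+\dots+a_k$ and $a_{n-k+1}+\dots+a_n$. Taking $k=1$ gives the first inequality. Summing the differences over $k=1,\dots,n-1$ gives the second.

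Next, $B(\mu)=h^{-T}B(\mu_0)h^{-1}$ and $H(\mu)=h^{-T}H(\mu_0)$, while $h^{-1}$ has operator norm $e^{-a_1}$. We can therefore choose a constant $K$ so large that
$$\log|\mu|\ge K-a_1\quad\Longrightarrow\quad|B(\bar\mu)|+|H(\bar\mu)|\le\eta. \tag{10}$$
Define a locally Lipschitz function on $\mathcal M$ by
$$\Phi=R+2\max\{\log|\mu|,\;K-a_1\}.$$
While a trajectory stays outside $\mathcal N$, we have $\Phi'\le\Theta-\epsilon$ almost everywhere. Indeed, at almost every time the derivative of the maximum is the derivative of a term attaining it. If that term is $K-a_1$, use (9) and (7). If it is $\log|\mu|$, use (9), (4), (10) and (8).

By Lemma 4, the Jacobian of $\varphi_s$ with respect to $\omega$ is $\exp\int_0^s\Theta$. So the measure $\tilde\omega=e^{-\Phi}\omega$ satisfies
$$\tilde\omega(\varphi_s\mathcal K_s)\ge e^{\epsilon s}\,\tilde\omega(\mathcal K_s). \tag{11}$$

On the other hand, $\tilde\omega\le e^{-R}\,\mathrm{vol}$. The distance from $g$ to $I$ is $|a|$, and $X$ is bounded, so $\varphi_s\mathcal K\subset\{|a|\le C(1+s)\}$. In polar coordinates, the radial part of $\mathrm{vol}$ is a constant times $\prod_{i<j}\sinh(a_j-a_i)\,da$ [He, Ch. I, §5]. This product is at most $e^R$. Hence
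$$\tilde\omega(\varphi_s\mathcal K_s)\le C(1+s)^n .$$
Now combine this with (11), using that $\tilde\omega$ and $\mathrm{vol}$ are comparable on $\mathcal K$. ∎

### 4.4 Proof of Theorem 1(c)

**Case 1: $\mathfrak g$ is as in Proposition 7.** Let $\mathcal Z\subset\mathcal M\setminus\mathcal U$ be compact, and let $\mathcal K$ be its closed 1-neighborhood. We use three facts:

- The time-$s$ map of $F$ is $e^{c_ns}$-Lipschitz, for some $c_n>0$ depending only on $n$.
- The map $g\mapsto\overline{g^{1/2}\cdot\mu_0}$ is Lipschitz on $\mathcal K$.
- Trajectories from $\mathcal Z$ never enter $\mathcal B$, so they stay a fixed positive distance from $\mathcal N$.

It follows that, for a small constant $c>0$, the $ce^{-c_ns}$-neighborhood of $\mathcal Z$ lies in $\mathcal K_s$. By Proposition 7, the $\delta$-neighborhood of $\mathcal Z$ has volume $O(\delta^{\epsilon/c_n}|\log\delta|^n)$ as $\delta\to0$. So the upper Minkowski dimension of $\mathcal Z$, and hence its Hausdorff dimension, is at most $\dim\mathcal M-\epsilon/c_n$. A countable exhaustion of $\mathcal M\setminus\mathcal U$ proves (c) with $\varepsilon_n=\epsilon/c_n$.

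**Case 2: $\mathfrak g=\mathbb R\ltimes_{A_0}\mathbb R^{n-1}$ with $\operatorname{tr}A_0\ne0$.** Since $\mathfrak g$ is not special, $A_0$ is not scalar. Replacing $A_0$ by its traceless part gives a non-abelian unimodular algebra $\mathfrak g^0$ on the same vector space. By Case 1 it suffices to prove $\mathcal U(\mathfrak g^0)\subset\mathcal U(\mathfrak g)$.

Given an inner product, take an orthonormal basis whose last $n-1$ vectors span the ideal. The normalized brackets of $\mathfrak g$ and $\mathfrak g^0$ are then $\mu_A$ and $\mu_Z$, where
$$A=bI+\ell Z,\qquad\operatorname{tr}Z=0,\qquad|A|=|Z|=1,\qquad\ell>0 .$$
The definitions give $r(\mu_A)=\operatorname{diag}(-2|\operatorname{sym}A|^2,[A,A^T])$. So (4) becomes (compare [Ar])
$$A'=F_0(A):=[[A,A^T],A]-|[A,A^T]|^2A .$$
Taking the trace and the traceless part gives
$$b'=-\ell^4|[Z,Z^T]|^2\,b,\qquad Z'=\ell^2F_0(Z).$$
Thus $\ell^2=1-(n-1)b^2$ is nondecreasing, and $Z$ traverses its whole forward $F_0$-trajectory.

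If the metric lies in $\mathcal U(\mathfrak g^0)$, then $Z\to Z_\infty$ with $\mu_{Z_\infty}\in\mathcal H$. The matrix $Z_\infty$ is nonzero and nilpotent, so it is not normal. Hence $b\to0$ and $A\to Z_\infty$. So the metric lies in $\mathcal U(\mathfrak g)$. ∎

## 5. Asymptotics and parametrization

Put $x=(3t)^{1/6}$. In the basis $f$, the matrix of $\hat g_f$ is $x^{-2\beta}$. Call a basis *normalized* if $f^n([f_1,f_2])=1$. The normalized bases are exactly those adapted to some datum. We record two facts.

**(I)** *If $f$ and $f'$ are adapted to the same datum, then $\hat g_{f'}=(1+O(x))\hat g_f$.* Indeed $f'=fp$, where $p$ is block upper triangular with orthogonal diagonal blocks of sizes $2,n-3,1$. The orthonormal bases $fx^\beta$ and $f'x^\beta$ differ by $x^{-\beta}px^\beta$, which is an orthogonal matrix plus $O(x)$.

**(II)** *A family $g(t)=(1+o(1))\hat g_f(t)$ determines the datum of $f$.* Namely, $D$ consists of the vectors whose length tends to zero, and $W$ of those whose length stays bounded. Moreover $q=\lim x^{-2}g|_D$, and $q'$ is induced by $\lim g|_W$.

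**Lemma 8.** The Ricci flow through a metric in $\mathcal U$ has a finite backward singular time. If this time is placed at $t=0$, then $g(t)=(1+O(x^{1/2}))\hat g_f(t)$ for some normalized basis $f$.

*Proof.* By Lemma 3, after a fixed rotation we have $\bar\mu(s)=\mu_*+O(e^{-s/2})$. By (4), $(\log|\mu|)'=3+O(e^{-s/2})$. After a shift of $s$, this gives $|\mu|=e^{3s}(1+O(e^{-s/2}))$. By (6) we may take
$$t=\int_s^\infty2|\mu|^{-2}\,d\sigma,\qquad\text{so that}\qquad x=e^{-s}\big(1+O(e^{-s/2})\big).$$

Equation (5) reads $\tilde h'=(\beta+\mathcal E)\tilde h$ with $\mathcal E=O(e^{-s/2})$. Put $\kappa=\beta_i-\beta_j$, an integer, and consider the integral equations
$$Y_{ij}(s)=\begin{cases}\delta_{ij}-\displaystyle\int_s^\infty e^{\kappa(s-\sigma)}(\mathcal EY)_{ij}(\sigma)\,d\sigma,&\kappa\ge0,\\[2mm]\displaystyle\int_{s_0}^se^{\kappa(s-\sigma)}(\mathcal EY)_{ij}(\sigma)\,d\sigma,&\kappa\le-1.\end{cases}$$
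Each integral is bounded by $Ce^{-s/2}\sup|Y|$. For large $s_0$, the contraction principle gives a bounded solution on $[s_0,\infty)$, and $Y=I+O(e^{-s/2})$. It satisfies $Y'=[\beta,Y]+\mathcal EY$, so $Ye^{s\beta}$ is a fundamental solution of (5). Hence
$$\tilde h(s)=Y(s)e^{s\beta}h_\infty$$
for a constant invertible matrix $h_\infty$.

In the basis $f_i=h_\infty^{-1}e_i$, the metric is $e^{s\beta}Y^TYe^{s\beta}$. This gives the stated estimate and shows that $t=0$ is singular. Finally,
$$e^{-3s}\big(e^{s\beta}\cdot(h_\infty\cdot\mu_0)\big)=e^{-3s}\big(Y^{-1}\cdot\mu(s)\big)\to\mu_* .$$
The $(1,2;n)$ component of the left side is the constant $f^n([f_1,f_2])$, so $f$ is normalized. ∎

### Proof of Theorem 1(a)

**The equation.** Fix a basis $f$ adapted to $\alpha$, with structure constants $\mu_f$. By the description of the eigenvalues of $\pi(\beta)$,
$$\nu(x):=x^3\,(x^{-\beta}\cdot\mu_f)$$
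is a polynomial in $x$ and $\mu_f$, with $\nu(0)=\mu_*$.

Let $\mathrm{Rc}(\gamma;\nu)$ be the matrix of the Ricci tensor for the inner product $\gamma$ and the bracket $\nu$, defined for all $\nu\in V$ through (3). It is rational in $\gamma$ and quadratic in $\nu$, and
$$\mathrm{Rc}(h^T\gamma h;\nu)=h^T\,\mathrm{Rc}(\gamma;h\cdot\nu)\,h .$$
Write the matrix of $g(t)$ in the basis $f$ as $x^{-\beta}\gamma x^{-\beta}$, with $\gamma=I+u$. Since $x\partial_x=2x^6\partial_t$, the Ricci flow becomes
$$x\,\partial_xu=\beta\gamma+\gamma\beta-4\,\mathrm{Rc}(\gamma;\nu(x)). \tag{12}$$

We linearize at $x=0$, $u=0$. Let $\bar\gamma$ be the quotient inner product on $\mathbb R^n/\operatorname{span}(e_3,\dots,e_n)$. To first order in $u$, it is the upper left $2\times2$ block of $\gamma$. Every inner product on $(\mathbb R^n,\mu_*)$ has an orthonormal basis in which the bracket is a multiple of $\mu_*$. This gives
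$$\mathrm{Rc}(\gamma;\mu_*)=\frac{\gamma_{nn}}{2\det\bar\gamma}\left(\frac{\gamma(e_n,\cdot)^2}{\gamma_{nn}}-\bar\gamma\right).$$
Expanding, (12) takes the form
$$x\,\partial_xu+Lu=Q(x,u,\mu_f),\qquad(Lu)_{ij}=|\beta_i-\beta_j|\,u_{ij}+2\langle\beta,u\rangle\beta_i\delta_{ij}. \tag{13}$$
The operator $L$ is symmetric and positive semidefinite. The function $Q$ is analytic. For small complex $x$ and $u$, locally uniformly in $\mu_f$,
$$|Q|\le C(|x|+|u|^2),\qquad|\partial_uQ|\le C(|x|+|u|).$$

**Existence.** Consider the map
$$u\longmapsto\int_0^1\sigma^L\,Q\big(\sigma x,u(\sigma x),\mu_f\big)\,\frac{d\sigma}\sigma$$
on holomorphic functions on the disc $|x|<x_0$ that satisfy $|u|\le2C|x|$, with the norm $\sup|u|/|x|$. The operator norm of $\sigma^L$ is at most one. So for small $x_0$ the map preserves this set and is a contraction. Its fixed point solves (13), is real for real $x$, and is $O(x)$.

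The same argument applies with $\mu_f$ as a holomorphic parameter in the affine space $\{\mu_{12}^n=1\}$. So the solution is also analytic in $\mu_f$. Extend it to a maximal Ricci flow $g_\alpha$. By (I), its asymptotics hold for every adapted basis.

**Uniqueness.** Let $g$ be any left-invariant Ricci flow with $g=(1+o(1))\hat g_f$, so that $\gamma\to I$. Its bracket is
$$x^{-3}\big(\gamma^{1/2}\cdot\nu(x)\big)=x^{-3}\big(\mu_*+o(1)\big). \tag{14}$$
So $g(t)\in\mathcal U$, and $t=0$ is its singular time. Lemma 8, together with (II) and (I), shows that $u=O(x^{1/2})$.

The difference $w$ of two such solutions of (13) satisfies $x\,\partial_x|w|^2\le Cx^{1/2}|w|^2$, because $L\ge0$. Hence $|w(x)|\le C'|w(x_1)|$ for $0<x_1<x$ small, with $C'$ independent of $x_1$. Letting $x_1\to0$ gives $w=0$.

**Analyticity in $t^{1/3}$.** Let $J=(-1)^\beta$. Then $\nu(-x)=-(J\cdot\nu(x))$, so $Ju(-x)J$ also solves (12). By uniqueness it equals $u(x)$. Therefore
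$$x^2g^{-1}=x^{I+\beta}\,\gamma^{-1}\,x^{I+\beta}$$
is an even analytic function of $x$. Its value at zero is $\operatorname{diag}(1,1,0,\dots,0)$. ∎

### Proof of Theorem 1(b)

Adapted bases can be chosen locally to depend analytically on $\alpha$. By the construction above and the dependence of ODE solutions on initial data, the set $\Omega=\{(\alpha,t):0<t<T_\alpha\}$ is open, and $\Psi(\alpha,t)=g_\alpha(t)$ is analytic on it.

The image lies in $\mathcal U$ by (14) and the invariance of $\mathcal U$. It is all of $\mathcal U$ by Lemma 8 and uniqueness. The map is injective, because $t$ is the backward existence time of the metric $g_\alpha(t)$, and $\alpha$ is then recovered by (II). Since $\dim\Omega=\dim\mathcal M$, invariance of domain shows that $\Psi$ is a homeomorphism onto $\mathcal U$. ∎

### Proof of Theorem 1(d)

The bracket $\mu_*$ has scalar curvature $-\frac12$. So (14) gives $\mathrm{scal}\sim-\frac12x^{-6}=-1/(6t)$.

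The metric $(3t)^{-1}g_\alpha(t)$ has the orthonormal basis $x^3fx^\beta\gamma^{-1/2}$. Its vectors tend to zero in $\mathfrak g$, and its structure constants tend to $\mu_*$. The exponential coordinates defined by this basis therefore embed any given ball of $\mathbb R^n$ in $G$ once $t$ is small. In these coordinates the metric at the point $v$ is
$$w\longmapsto\Big|\sum_{k\ge0}\frac{(-\mathrm{ad}_v)^k}{(k+1)!}\,w\Big|^2 .$$
This converges smoothly on compact sets to the same expression for $\mu_*$, which is the metric of $\mathrm{Nil}^3\times\mathbb R^{n-3}$. ∎

## 6. Proof of Theorem 2

By Theorem 1(a), we may replace $x^{-2}g_\alpha$ by
$$x^{-2}\hat g_f=(f^1)^2+(f^2)^2+x^{-2}\sum_{i=3}^{n-1}(f^i)^2+x^{-4}(f^n)^2,$$
since this changes distances by a factor $1+O(x)$. We then use the standard argument for Riemannian approximations.

These metrics on $M$ are complete, increase as $x\downarrow0$, and restrict to $q$ on $D$. So their distances increase to a limit $d_*\le d_{D,q}$.

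Suppose $\ell=d_*(p,p')<\infty$. Join $p$ to $p'$ by minimizing geodesics parametrized on $[0,1]$, with velocities $\sum v_if_i$. For $x\le1$ we have $v_1^2+v_2^2\le\ell^2$, and $|v_i|\le x\ell$ for $i\ge3$. The curves stay in a compact set. Along a subsequence they converge uniformly, and the $v_i$ converge weak-$*$ in $L^\infty$. The limit curve is tangent to $D$ and has length at most $\ell$. Hence $d_*=d_{D,q}$, which proves pointwise convergence.

**(a)** If $D$ generates $\mathfrak g$, then $d_{D,q}$ is finite and continuous by the Chow–Rashevskii theorem [Mo]. Dini's theorem gives uniform convergence on compact sets.

A plane fails to generate $\mathfrak g$ exactly when the iterated brackets of a basis have rank less than $n$. Such planes form a real-algebraic subset of the Grassmannian. By hypothesis this subset is proper, so it is closed and null. The map $\Omega\to\mathrm{Gr}_2(\mathfrak g)$, $(\alpha,t)\mapsto D$, is a submersion, so the preimage is closed and null in $\Omega$. By Theorem 1(b), its image under $\Psi$ is relatively closed and null in $\mathcal U$. Together with Theorem 1(c), this shows that the metrics with generating plane form an open set of full measure.

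Finally, let $(D,q)$ be given with $D$ generating. Then $[D,D]\not\subset D$, so some hyperplane $W\supset D$ does not contain $[D,D]$. Any choice of $q'$ completes a datum, and the corresponding flow has limit $d_{D,q}$.

**(b)** Here $D$ generates a proper subalgebra. Curves tangent to $D$ stay in the leaves of a foliation of positive codimension, so $d_{D,q}$ takes the value $\infty$. It also takes a finite positive value at some pair $(p,p')$.

Suppose that $c(t)d_t$ converges to a finite distance $d$. Evaluating at $(p,p')$ shows that $c(t)(3t)^{1/6}$ has a finite positive limit. Then $d$ is a positive multiple of $d_{D,q}$, a contradiction. ∎

## References

- [Ar] R. M. Arroyo, *The Ricci flow in a class of solvmanifolds*, arXiv:1211.3605.
- [Bel] T. Bell, *Backward Ricci flow of compact locally homogeneous geometries on 4-manifolds*, arXiv:1507.08988.
- [Bes] A. L. Besse, *Einstein Manifolds*, Springer, 1987.
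- [BL] C. Böhm and R. A. Lafuente, *Immortal homogeneous Ricci flows*, Invent. Math. 212 (2018); arXiv:1701.00628.
- [CGS] X. Cao, J. Guckenheimer and L. Saloff-Coste, *The backward behavior of the Ricci and cross curvature flows on $SL(2,\mathbb R)$*, arXiv:0906.4157.
- [CS] X. Cao and L. Saloff-Coste, *Backward Ricci flow on locally homogeneous three-manifolds*, arXiv:0810.3352.
- [He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
- [K] M. Kuranishi, *On everywhere dense imbedding of free groups in Lie groups*, Nagoya Math. J. 2 (1951).
- [Laf] R. A. Lafuente, *Scalar curvature behavior of homogeneous Ricci flows*, arXiv:1212.6558.
- [L1] J. Lauret, *On the moment map for the variety of Lie algebras*, J. Funct. Anal. 202 (2003).
- [L2] J. Lauret, *Ricci flow of homogeneous manifolds*, Math. Z. 274 (2013); arXiv:1112.5900.
- [Mi] J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. 21 (1976).
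- [Mo] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, Amer. Math. Soc., 2002.
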